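\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Om}{\Omega}
\newcommand{\ton}{\xrightarrow[n\to\infty]{}}

\begin{document}

\title[Waiting for a first passage bridge]{The waiting time for a first passage bridge in a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pitman and Tang showed that the mean time until a first passage bridge of length $n$ and depth of order $\sqrt n$ appears in a simple random walk lies between multiples of $n$ and $n^{5/4}$. We close this gap: the mean is asymptotic to an explicit multiple of $n\log n$. The same formula holds for every centered lattice walk with finite variance. For skip-free walks in a stable domain of attraction we also find the next term.
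\end{abstract}
\subjclass[2020]{60G50, 60C05, 60K05}
\keywords{random walk, pattern, waiting time, first passage bridge, renewal sequence, local limit theorem}
\maketitle

\section*{\S0 Introduction}

\subsection*{Overview}
Observe a random walk through a moving window of $n$ steps. The window shows a \emph{first passage bridge} of depth $h$ if its last point lies $h$ below its first point and strictly below all its other points. How long does it take for this to happen?

Pitman and Tang \cite{PT} studied the waiting times of several such patterns in the simple random walk. They found that the mean has order $n^{3/2}$ for excursions and order $n$ for meanders and bridges. For first passage bridges with $h\sim\lambda\sqrt n$ they obtained the bounds $cn$ and $Cn^{5/4}$ and left the true order open. We know of no later improvement.

We show that the mean is asymptotic to
\[
\frac{e^{\lambda^2/2}}{2\sqrt{2\pi}\,\lambda}\;n\log n .
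\]
A given window shows the pattern with probability of order $1/n$. The logarithm appears because occurrences come in clusters, and within a cluster they resemble a renewal process whose renewal sequence has order $1/j$. This is an instance of the clumping described in \cite{Aldous}.

\subsection*{Lattice walks}
Let $(\xi_i)_{i\in\Z}$ be independent, identically distributed, non-constant integer random variables with mean zero. Define $S_0=0$ and $S_t-S_{t-1}=\xi_t$ for $t\in\Z$. Let $d$ be the largest integer such that the steps lie in one coset $a+d\Z$, and put $\Lambda_j:=ja+d\Z$. We assume one of the following.

\begin{itemize}
\item[(FV)] The steps have finite variance $\sigma^2$. We then put $\alpha:=2$ and $b_j:=\sigma\sqrt j$, and let $X$ be standard Brownian motion.
\item[(SF)] The walk is \emph{skip-free}, that is $\xi_1\ge-1$, and $S_j/b_j$ converges in law to $X_1$. Here $(b_j)$ is positive and non-decreasing, and $X$ is a non-degenerate strictly $\alpha$-stable L\'evy process with $1<\alpha\le2$.
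\end{itemize}

In both cases $(S_{\lfloor ns\rfloor}/b_n)_{s\ge0}$ converges in law to $X$ in the Skorokhod topology \cite{Sk}. The sequence $(b_j)$ is regularly varying with index $1/\alpha\ge1/2$, so Potter's bounds \cite{BGT} give
\begin{equation}\label{potter}
b_i/b_j\ll(i/j)^{1/3}\quad(1\le i\le j),\qquad b_{2j}\ll b_j .
\end{equation}
We write $x\ll y$ for $|x|\le Cy$. The constant may depend on the step law, on $(b_j)$ and on the number $\lambda$ below, and $n$ is always taken to be large.

The density $g$ of $X_1$ is positive, bounded and continuous on $\R$. Put
\[
\psi(x):=x^+g(-x),\qquad \psi_s(x):=\tfrac1s\,\psi(s^{-1/\alpha}x),\qquad
\kappa:=\int_0^\infty x\,g(-x)^2\,dx .
\]

\subsection*{Ladder probabilities}
For $j\ge1$ and $m\in\Z$ let
\[
f_j(m):=\PP\big(S_j=-m,\ S_i>-m\ \text{ for }0\le i<j\big).
\]
This vanishes when $m\le0$. Define
\[
u_0:=1,\qquad u_j:=\EE f_j(-S_j)\quad(j\ge1),\qquad U_n:=\sum_{j=0}^{n-1}u_j .
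\]

\subsection*{First passage bridges and their waiting times}
Fix $\lambda>0$. The depth $h=h_n$ is a positive integer with
\begin{equation}\label{depth}
-h\in\Lambda_n,\qquad h/b_n\ton\lambda .
\end{equation}
Let $\F=\F_{n,h}$ be the set of integer paths $w=(w_0,\dots,w_n)$ of positive probability with $w_0=0$, $w_n=-h$ and $w_i>-h$ for $i<n$. For $t\in\Z$ define the window and its pattern event by
\[
W^t:=(S_{t+i}-S_t)_{0\le i\le n},\qquad A_t:=[W^t\in\F].
\]
Put $p:=\PP(A_0)=f_n(h)$, and let $Q=Q_{n,h}$ be the law of $W^0$ given $A_0$. The \emph{waiting time} is
\[
T=T_n:=\tau+n,\qquad\text{where}\quad \tau:=\min\{t\ge0:\ A_t\text{ occurs}\}.
\]
Finally, $\nu$ denotes the law of $W^\tau$, the first bridge to appear. In general $\nu\ne Q$. We write $\nu(\cdot)$ and $Q(\cdot)$ for integrals as well as probabilities.

\section*{\S1 Results}

\subsection*{The order of the waiting time}

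\begin{thmA}
Assume {\rm(FV)} or {\rm(SF)}, and \eqref{depth}. Then
\[
\EE T_n\ \sim\ \frac{\kappa}{\psi(\lambda)}\;n\log n ,
\]
and $T_n/\EE T_n$ converges in law to an exponential variable with mean one.
\end{thmA}

Under (FV) we have $\kappa=1/4\pi$. The constant is then the one in the overview, whatever the step law and its span.

\subsection*{The next term}
For $0<s<1$ let
\[
a_\lambda(s):=\frac1{\psi(\lambda)}\,
\EE\Big(\psi_s(-X_s)\,\psi_{1-s}(\lambda+X_s)\,1_{[\inf_{r\le s}X_r>-\lambda]}\Big),
\]
and put
\[
K(\lambda):=\int_0^1\Big(a_\lambda(s)-\frac\kappa s\Big)\,ds .
\]
The proof of Lemma \ref{mean} shows that this integral converges absolutely.

\begin{thmB}
Assume {\rm(SF)} and \eqref{depth}. Then
\[
p\,\EE T_n=U_n+d\,K(\lambda)+o(1).
\]
Moreover, for each $s<1$, the total variation distance between the laws of $(w_i)_{i\le sn}$ under $\nu$ and under $Q$ tends to zero.
\end{thmB}

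Since $p$ has order $1/n$, this determines $\EE T_n$ up to $o(n)$.

\subsection*{Example: the simple random walk}
Here $d=2$ and $b_j=\sqrt j$. Let $\varphi_s$ be the centered normal density with variance $s$. Then $\psi_s(x)=\frac xs\varphi_s(x)$ for $x>0$, and the reflection principle gives
\[
a_\lambda(s)=\frac1{\psi(\lambda)}\int_0^\lambda
\big(\varphi_s(x)-\varphi_s(2\lambda-x)\big)\,\psi_s(x)\,\psi_{1-s}(\lambda-x)\,dx .
\]

\begin{corC}
For the simple random walk, let $h\equiv n\pmod2$ and suppose that $\lambda_n:=h/\sqrt n\to\lambda>0$. Then
\[
\EE T_n=\frac{e^{\lambda_n^2/2}}{2\sqrt{2\pi}\,\lambda_n}\;n
\Big(\log(8n)+\gamma+\frac{3\pi}2+4\pi K(\lambda)+o(1)\Big),
\]
where $\gamma$ is Euler's constant.
\end{corC}

\subsection*{Outline of proofs}
Proposition \ref{identity} expresses $p\,\EE T$ as the $\nu$-mean of an explicit overlap functional $\Om$. The law $\nu$ is not explicit, but its density with respect to $Q$ is $O(\log n)$. Theorem A follows in \S2 from the concentration of $\Om$ under $Q$.

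For Theorem B, proved in \S3, we bound $\nu$ from above by a measure whose density essentially depends only on the end of the bridge. The mass of this measure is close to one, so the bound is nearly an equality. The fluctuations of $\Om$ come from the beginning of the bridge, and we show that the two ends decouple. The device of combining a one-sided bound with a matching total mass is used in renewal theory by Garsia and Lamperti \cite{GL}, and for conditioned path functionals by Aaronson and Sera \cite{AS}.

Corollary C is deduced in \S4. Standard local estimates are collected in \S5.

\section*{\S2 Overlaps and the leading term}

In this section we assume (FV) or (SF). The following lemma is derived from known results in \S5.

\begin{lemma}\label{local}
\ \par
{\rm(i)} We have $\EE|S_j|\ll b_j$ and $\PP(S_j=x)\ll1/b_j$. If $x\equiv x'\pmod d$, then
\[
\PP(S_j=x)-\PP(S_j=x')\ll|x-x'|/b_j^2 .
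\]

{\rm(ii)} We have $f_j(m)\ll1/j$ and $\sum_mf_j(m)\ll b_j/j$.

{\rm(iii)} There is $\beta>0$ such that $jf_j(m_j)\to\beta\psi(x)$ whenever $-m_j\in\Lambda_j$ and $m_j/b_j\to x\in\R$. Under {\rm(SF)}, $\beta=d$.
\end{lemma}

By (ii), (iii) and the convergence of $S_j/b_j$, we have $ju_j\to\beta\,\EE\psi(-X_1)=\beta\kappa$. Hence
\begin{equation}\label{sizes}
p\sim\beta\psi(\lambda)/n,\qquad U_n\sim\beta\kappa\log n .
\end{equation}
By the Markov property, for $j<n$ the first $j$ steps have, under $Q$, the density
\begin{equation}\label{density}
D_j:=1_{[\min_{i\le j}S_i>-h]}\ \frac{f_{n-j}(h+S_j)}{p}
\end{equation}
with respect to $\PP$. By (ii) and \eqref{sizes},
\begin{equation}\label{bounded}
D_j\ll n/(n-j).
\end{equation}

\subsection*{The overlap functional}
Suppose that $A_0$ occurs, and put $S'_i:=S_{n+i}-S_n$. Let $1\le j<n$. The window $W^j$ contains the time $n$, and $S_n$ is the minimum of $S$ over $[0,n]$. Therefore
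\begin{equation}\label{overlap}
A_j\ \text{occurs}\quad\Longleftrightarrow\quad
S'_j=S_j\ \text{ and }\ S'_j<S'_i\ \text{ for }0\le i<j .
\end{equation}
Given $W^0=w$, this has probability $f_j(-w_j)$. Define
\[
\Om(w)=\Om_n(w):=1+\sum_{j=1}^{n-1}f_j(-w_j),\qquad \mu_n:=p\,\EE T .
\]

The next statement is a form of the classical overlap identity for pattern waiting times; see \cite{Li,GO}.

\begin{prop}\label{identity}
We have $\mu_n=\nu(\Om)$ and $\nu\le\mu_nQ$. In particular $\mu_n\ll\log n$.
\end{prop}

\begin{proof}
The events $A_0,A_n,A_{2n},\dots$ are independent and have probability $p>0$, so $\EE T<\infty$. The event $[T>t]$ depends only on the steps up to time $t$, and is therefore independent of $W^t$. For $w\in\F$ this gives
\[
\mu_nQ(w)=\PP(W^0=w)\sum_{t\ge0}\PP(T>t)
=\EE\,\#\{0\le t<\tau+n:\ W^t=w\}.
\]
Keeping only $t=\tau$ shows that $\mu_nQ(w)\ge\nu(w)$. Summing over $w\in\F$ instead gives
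\[
\mu_n=\EE\sum_{j=0}^{n-1}1_{A_{\tau+j}} .
\]
By \eqref{overlap} and the strong Markov property at $T$, the right side is $\nu(\Om)$. Finally, $\Om\ll\log n$ by Lemma \ref{local}(ii).
\end{proof}

\begin{lemma}\label{conc}
For each $r\ge2$ there is $C_r$ such that
\[
\|\Om-U_n\|_{L^r(Q)}\le C_r\sqrt{\log n}.
\]
\end{lemma}

\begin{proof}
Choose $N=2^J$ with $n/4<N\le n/2$, and put $Y:=\sum_{j=1}^Nf_j(-S_j)$. The terms with $j>N$ contribute $O(1)$ to both $\Om$ and $U_n$. By \eqref{bounded}, it is enough to bound $Y-\EE Y$ in $L^r(\PP)$.

Divide the steps into the blocks $\{1\}$ and $(2^{k-1},2^k]$, $1\le k\le J$. Revealing the blocks in order gives a decomposition $Y-\EE Y=\sum_{k=0}^JV_k$ into martingale differences. Let $Y'$ be the value of $Y$ after block $k$ has been replaced by an independent copy. Then
\[
V_k=\EE\big(Y-Y'\mid\xi_1,\dots,\xi_{2^k}\big).
\]

Let $x,x'$ be the values of $S_{2^k}$ before and after this replacement, and put $\Delta:=x-x'$. Then $\Delta\in d\Z$ and $\EE|\Delta|\ll b_{2^k}$. The terms of $Y$ with $j\le2^{k-1}$ are unchanged, and those with $2^{k-1}<j\le2^{k+1}$ have sum $O(1)$.

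For $j>2^{k+1}$, average the change in the $j$th term over the steps after time $2^k$. The result is
\[
\sum_mf_j(m)\Big(\PP(S_{j-2^k}=-m-x)-\PP(S_{j-2^k}=-m-x')\Big).
\]
By Lemma \ref{local}(i) and (ii), this is $\ll\frac1j\min\{1,|\Delta|/b_j\}$. By \eqref{potter}, the sum of these bounds over $j>2^{k+1}$ is
\[
\ll1+\log^+\big(|\Delta|/b_{2^k}\big).
\]
Every moment of this variable is bounded uniformly in $k$, because $\EE|\Delta|\ll b_{2^k}$. So $\|V_k\|_r$ is bounded uniformly in $k$ and $n$. The inequalities of Burkholder and Minkowski now give
\[
\|Y-\EE Y\|_r\le C'_r\Big(\sum_{k=0}^J\|V_k\|_r^2\Big)^{1/2}\le C''_r\sqrt{\log n}.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem A}
By Proposition \ref{identity}, Jensen's inequality and Lemma \ref{conc} with $r=10$,
\begin{equation}\label{first}
|\mu_n-U_n|\le\nu(|\Om-U_n|)\le\big(\mu_nQ(|\Om-U_n|^{10})\big)^{1/10}\ll(\log n)^{0.6}.
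\end{equation}
Together with \eqref{sizes}, this gives the asymptotic formula for $\EE T$.

For the limit law, put $G(t):=\PP(\tau\ge t)$ for integers $t\ge0$, and let $\varepsilon:=1-G(n)$. Two groups of events $A_t$ whose indices are at distance at least $n$ are independent. By stationarity,
\begin{gather*}
G(s)G(t)-\varepsilon\le G(s+t+n)\le G(s)G(t),\\
0\le G(t)-G(t+n)\le\varepsilon .
\end{gather*}
It follows that
\begin{equation}\label{mult}
|G(s+t)-G(s)G(t)|\le\varepsilon,\qquad G(k(s+n))\le G(s)^k .
\end{equation}
Taking $s=n$ in the second inequality gives $\EE\tau\le2n/\varepsilon$. Since $\EE\tau/n\to\infty$, we have $\varepsilon\to0$.

Let $t_n$ be the least $t$ with $G(t)\le e^{-1}$. The jumps of $G$ are at most $\varepsilon$, so $G(t_n)\to e^{-1}$. Also $1-G(t)\le\varepsilon\lceil t/n\rceil$, so $t_n/n\to\infty$. The first inequality in \eqref{mult} yields $G(\lfloor xt_n\rfloor)\to e^{-x}$ for rational $x>0$, and monotonicity extends this to all $x>0$. The second inequality, with $s=t_n$, shows that $\tau/t_n$ is uniformly integrable. Thus $\EE T\sim t_n$, and the limit law follows. \qed

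\section*{\S3 The law of the first bridge and the next term}

In this section we assume (SF). Kemperman's formula \cite{Kemp} then states that
\begin{equation}\label{kemp}
f_j(m)=\frac mj\,\PP(S_j=-m)\qquad(j,m\ge1).
\end{equation}

\subsection*{The beginning of the bridge}

\begin{lemma}\label{tv}
For $1\le j\le n/2$ we have $\EE|D_j-1|\ll b_j/b_n$.
\end{lemma}

\begin{proof}
Let $\tilde S$ be an independent copy of $S$, with corresponding density $\tilde D_j$. Since $\EE\tilde D_j=1$, we have $\EE|D_j-1|\le\EE|D_j-\tilde D_j|$.

By Doob's inequality, the probability that one of the two walks leaves $[-h/2,h/2]$ by time $j$ is $\ll b_j/b_n$. By \eqref{bounded}, this event contributes $O(b_j/b_n)$.

If $m,m'\in[h/2,3h/2]$ and $m\equiv m'\pmod d$, then \eqref{kemp} and Lemma \ref{local}(i) give
\[
f_{n-j}(m)-f_{n-j}(m')\ll\frac{|m-m'|}{n\,b_n}.
\]
So when both walks stay in $[-h/2,h/2]$, we have $D_j-\tilde D_j\ll|S_j-\tilde S_j|/b_n$. The mean of the right side is $\ll b_j/b_n$.
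\end{proof}

\begin{lemma}\label{mean}
Along any sequence of pairs $(n,h)$ satisfying \eqref{depth},
\[
Q_{n,h}(\Om_n)-U_n\longrightarrow d\,K(\lambda).
\]
\end{lemma}

\begin{proof}
The left side equals $\frac1n\sum_{j=1}^{n-1}e_{n,j}$, where
\[
e_{n,j}:=n\,\EE\big(f_j(-S_j)(D_j-1)\big).
\]
For $j\le n/2$, Lemma \ref{tv}, Lemma \ref{local}(ii) and \eqref{potter} give $e_{n,j}\ll(j/n)^{-2/3}$. The same bound holds for $j>n/2$, since $\EE|D_j-1|\le2$.

By scaling, $\PP(\inf_{r\le s}X_r=-\lambda)=0$ for all but countably many $s\in(0,1)$. Fix such an $s$ and let $j/n\to s$. By the functional limit theorem, Lemma \ref{local}(iii) and \eqref{density}, the pair $(nf_j(-S_j),D_j)$ converges in law to
\begin{equation}\label{limit}
\Big(d\,\psi_s(-X_s),\ \ 1_{[\inf_{r\le s}X_r>-\lambda]}\,
\frac{\psi_{1-s}(\lambda+X_s)}{\psi(\lambda)}\Big).
\end{equation}
Both coordinates are bounded uniformly in $n$, and $\EE\psi_s(-X_s)=\kappa/s$. Hence
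\[
e_{n,\lceil sn\rceil}\longrightarrow d\,\big(a_\lambda(s)-\kappa/s\big).
\]
Dominated convergence, with a multiple of $s^{-2/3}$ as the bound, completes the proof.
\end{proof}

\subsection*{An upper bound for $\nu$}
Put $L:=\lfloor n(\log n)^{-20}\rfloor$, and for $w\in\F$ let
\[
q(w):=\PP\big(\text{none of }A_{-L},\dots,A_{-1}\text{ occurs}\ \big|\ W^0=w\big).
\]
Define the measure $\nu^*:=(\mu_nq+pL)\,Q$, and let $\delta:=\nu^*(\F)-1$.

\begin{lemma}\label{upper}
We have $\nu\le\nu^*$ and
\[
0\le\delta\ll\frac{|\mu_n-U_n|+\log\log n}{\log n}.
\]
\end{lemma}

\begin{proof}
For $t\ge L$, the event $[\tau=t,\ W^t=w]$ is contained in the intersection of
\[
[T>t-L]\quad\text{and}\quad[W^t=w,\ \text{none of }A_{t-L},\dots,A_{t-1}\text{ occurs}].
\]
The first event depends on the steps up to time $t-L$, and the second on later steps. So the times $t\ge L$ contribute at most $\EE T\cdot pQ(w)q(w)$ to $\nu(w)$. Each time $t<L$ contributes at most $pQ(w)$. This proves $\nu\le\nu^*$, and hence $\delta\ge0$.

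To bound the mass, note that stationarity gives
\[
pQ(q)=\PP\Big(\bigcup_{t=-L}^0A_t\Big)-\PP\Big(\bigcup_{t=-L}^{-1}A_t\Big)
=\PP\Big(A_0\setminus\bigcup_{t=1}^LA_t\Big).
\]
Thus $Q(q)$ is the probability that no $j\in[1,L]$ satisfies the right side of \eqref{overlap}, when $S$ has law $Q$ and $S'$ is an independent unconditioned walk. Let $r_L$ be the same probability when both walks are unconditioned. By Lemma \ref{tv},
\[
Q(q)\le r_L+O(b_L/b_n).
\]

For unconditioned walks, the times $j$ satisfying the right side of \eqref{overlap} form a renewal process. Indeed, at such a time the walks agree and $S'$ is at its minimum, so the condition starts afresh. The renewal sequence is $(u_j)$. Decomposing at the last renewal in $[0,L]$, as in \cite{DE}, gives
\[
1=\sum_{j=0}^Lu_jr_{L-j}\ge r_LU_{L+1}.
\]
Now $U_n-U_{L+1}\ll\log\log n$, and $b_L/b_n\ll(\log n)^{-6}$ by \eqref{potter}. Using \eqref{sizes}, we obtain
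\[
Q(q)\le\frac1{U_n}\Big(1+O\Big(\frac{\log\log n}{\log n}\Big)\Big).
\]
The bound on $\delta=\mu_nQ(q)+pL-1$ follows, since $\mu_n\ll\log n$ and $pL\ll(\log n)^{-20}$.
\end{proof}

By \eqref{first}, it follows that $\delta\ll(\log n)^{-0.4}$. In particular $\mu_nQ(q)$ is bounded.

\subsection*{The end of the bridge}
Put $Z:=\Om-Q(\Om)$.

\begin{lemma}\label{decouple}
We have $\nu^*(Z)\ton0$.
\end{lemma}

\begin{proof}
Since $Q(Z)=0$, we have $\nu^*(Z)=\mu_nQ(qZ)$.

Let $\sigma_m$ be the hitting time of $-m$. A path in $\F$ is skip-free, so the times $0=\sigma_0<\sigma_1<\dots<\sigma_h=n$ cut it into $h$ pieces. Under $Q$ these are independent copies of the walk stopped at $\sigma_1$, conditioned to have total length $n$. In particular they are exchangeable. Put
\[
L':=\lfloor n/\log n\rfloor,\qquad M:=\lceil b_{L'}(\log n)^{-3}\rceil=o(h).
\]
Let $\G$ be the $\sigma$-algebra generated by the last $M$ pieces, let $R$ be their total length, and let
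\[
B:=[L<R\le L']\in\G .
\]

\smallskip\noindent\P1\ \emph{We have $Q(B^c)\ll(\log n)^{-3}$.}

By exchangeability, $R$ and $\sigma_M$ have the same law under $Q$. By \eqref{bounded}, it suffices to estimate the corresponding events for $\sigma_M$ under $\PP$. Doob's inequality and \eqref{potter} give
\[
\PP(\sigma_M\le L)\ll b_L/M\ll(\log n)^{3-19/3}.
\]
Since $\sigma_M<\infty$ almost surely, \eqref{kemp}, Lemma \ref{local}(i) and \eqref{potter} give
\[
\PP(\sigma_M>L')=\sum_{j>L'}f_j(M)\ll\sum_{j>L'}\frac M{jb_j}\ll\frac M{b_{L'}}\ll(\log n)^{-3}.
\]

\smallskip\noindent\P2\ \emph{The function $q1_B$ is $\G$-measurable.}

Given $W^0=w\in\F$ and $1\le j\le L$, the event $A_{-j}$ occurs if and only if there is $m$ with $1\le m<h$ such that
\[
n-j=\sigma_{h-m}(w),\qquad S_{-j}=m,\qquad S_i>m-h\ \text{ for }-j\le i\le0 .
\]
The last two conditions involve only steps independent of $W^0$. So $q(w)$ depends only on the set of pairs $(j,m)$ with $j\le L$ that satisfy the first condition. When $R>L$, the last $M$ pieces determine this set.

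\smallskip\noindent\P3\ \emph{We have $Q(Z\mid\G)\to0$ uniformly on $B$.}

Given $\G$, the path $w':=(w_i)_{i\le n-R}$ has law $Q_{n-R,\,h-M}$. On $B$, both $\Om_n(w)-\Om_{n-R}(w')$ and $U_n-U_{n-R}$ are $O(L'/n)$. For any sequence of possible values $R\le L'$, the pairs $(n-R,h-M)$ satisfy \eqref{depth}. Lemma \ref{mean} therefore gives, uniformly on $B$,
\[
Q(\Om\mid\G)=U_n+d\,K(\lambda)+o(1)=Q(\Om)+o(1).
\]

\smallskip
Combining \P1--\P3 with the bounds $Z\ll\log n$ and $\mu_n\ll\log n$, we get
\[
\mu_n|Q(qZ)|\le o(1)\,\mu_nQ(q)+O\big((\log n)^2Q(B^c)\big)=o(1).\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem B}
By Lemma \ref{upper}, $\rho:=\nu^*-\nu$ is a non-negative measure of mass $\delta$. Its density with respect to $Q$ is $O(\log n)$. By Lemma \ref{conc}, $\|Z\|_{L^{10}(Q)}\ll\sqrt{\log n}$. H\"older's inequality gives
\[
\rho(|Z|)\le\delta^{0.9}\rho(|Z|^{10})^{0.1}\ll\delta^{0.9}(\log n)^{0.6}.
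\]
By Proposition \ref{identity} and Lemma \ref{decouple},
\begin{equation}\label{boot}
\mu_n-Q(\Om)=\nu^*(Z)-\rho(Z)=o(1)+O\big(\delta^{0.9}(\log n)^{0.6}\big).
\end{equation}

We apply this twice. First, $\delta\ll(\log n)^{-0.4}$, so \eqref{boot} and Lemma \ref{mean} give $\mu_n-U_n\ll(\log n)^{0.24}$. Lemma \ref{upper} then improves the bound on $\delta$ to $(\log n)^{-0.76}$. Since $0.9\cdot0.76>0.6$, a second use of \eqref{boot} shows that $\mu_n-Q(\Om)\to0$. The first assertion now follows from Lemma \ref{mean}.

For the second assertion we may increase $s$, and so assume that $\PP(\inf_{r\le s}X_r=-\lambda)=0$. We have $\delta\to0$, and $\nu^*(B^c)\to0$ by \P1. Thus $\nu$ is within $o(1)$ in total variation of $\nu^*(\,\cdot\mid B)$. By \P2, this last measure has a $\G$-measurable density with respect to $Q$. Under it, the law of the first $\lfloor sn\rfloor$ steps is therefore a mixture of their laws under $Q_{n-R,\,h-M}$, with $R\le L'$.

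Take any sequence of such values $R$. The densities \eqref{density} of these steps under $Q_{n-R,\,h-M}$ and under $Q_{n,h}$ are uniformly bounded. As in the proof of Lemma \ref{mean}, they converge jointly in law to one and the same variable, the second coordinate of \eqref{limit}. Their difference therefore tends to zero in $L^1(\PP)$. Since the sequence was arbitrary, the convergence is uniform in $R$, and the assertion follows. \qed

\section*{\S4 The simple random walk}

\subsection*{Proof of Corollary C}
By \eqref{kemp},
\[
u_j=\sum_{m>0}\frac mj\,\PP(S_j=-m)^2=4^{-j}\sum_{0\le k<j/2}\frac{j-2k}j\binom jk^2 .
\]
This sum telescopes, because
\[
\frac{j-2k}j\binom jk^2=\binom{j-1}k^2-\binom{j-1}{k-1}^2 .
\]
With $c_r:=4^{-r}\binom{2r}r$ we obtain, for $j\ge1$,
\[
u_j=4^{-j}\binom{j-1}{\lceil j/2\rceil-1}^2=\tfrac14\,c_{\lfloor j/2\rfloor}^2 .
\]
The partial sums of $c_r^2$ are the Landau constants, and Watson \cite{Wat} proved that
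\[
\sum_{r=0}^Nc_r^2=\frac{\log N+\gamma+4\log2}\pi+o(1).
\]
Hence
\[
U_n=\frac34+\frac12\sum_{0\le r\le n/2}c_r^2+o(1)=\frac34+\frac{\log(8n)+\gamma}{2\pi}+o(1).
\]
By \eqref{kemp} and Stirling's formula,
\[
p=\frac{2\lambda_ne^{-\lambda_n^2/2}}{\sqrt{2\pi}\;n}\,\big(1+O(1/n)\big).
\]
Substituting these two formulas into Theorem B, with $d=2$, gives the result. \qed

\section*{\S5 Appendix: local estimates}

\subsection*{Proof of Lemma \ref{local}(i)}
The bound $\EE|S_j|\ll b_j$ is standard for $\alpha>1$; see \cite{IL}. Gnedenko's local limit theorem \cite{IL} states that
\begin{equation}\label{llt}
\sup_{x\in\Lambda_j}\big|b_j\,\PP(S_j=x)-d\,g(x/b_j)\big|\xrightarrow[j\to\infty]{}0 .
\end{equation}
In particular $\PP(S_j=x)\ll1/b_j$.

Let $\phi$ be the characteristic function of $\xi_1$. For $x\in\Lambda_j$,
\[
\PP(S_j=x)=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}\phi(\theta)^je^{-i\theta x}\,d\theta .
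\]
The function $1-|\phi|^2$ is positive for $0<|\theta|\le\pi/d$ and regularly varying at $0$ with index $\alpha>1$. Also $j(1-|\phi(1/b_j)|^2)$ has a positive limit. By Potter's bounds there is $c>0$ such that
\[
|\phi(\theta)|^j\le e^{-cb_j|\theta|}\qquad(1/b_j\le|\theta|\le\pi/d).
\]
Thus $\int_{-\pi/d}^{\pi/d}|\theta||\phi(\theta)|^j\,d\theta\ll b_j^{-2}$. This proves the difference bound for $x,x'\in\Lambda_j$. On any other coset of $d\Z$, both probabilities vanish. \qed

\subsection*{Proof of Lemma \ref{local}(ii) and (iii) under (SF)}
Part (iii), with $\beta=d$, follows from \eqref{kemp} and \eqref{llt}. Also
\[
\sum_mf_j(m)=\EE(S_j^-)/j\ll b_j/j .
\]
For $j\ge2$, split $S_j$ into two sums of nearly equal length. If $S_j=-m<0$, one of them is at most $-m/2$. Conditioning on that sum and using (i), we get
\[
\PP(S_j=-m)\ll\frac{b_j}m\cdot\frac1{b_j}=\frac1m .
\]
By \eqref{kemp}, $f_j(m)\ll1/j$. The case $j=1$ is trivial. \qed

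\subsection*{Proof of Lemma \ref{local}(ii) and (iii) under (FV)}
Let $E_j:=[S_1<0,\dots,S_j<0]$. Reversing the order of the steps gives
\[
f_j(m)=\PP(E_j\cap[S_j=-m]).
\]
We use two known results for centered walks with finite variance. First, $\sqrt j\,\PP(E_j)$ has a positive finite limit \cite[Chapters XII and XVIII]{Feller}. Second, the local limit theorem for walks conditioned to keep one sign \cite{Car,VW} states that
\[
\sup_{m>0,\ -m\in\Lambda_j}\Big|b_j\,\PP(S_j=-m\mid E_j)-d\,\frac m{b_j}\,e^{-m^2/2b_j^2}\Big|
\xrightarrow[j\to\infty]{}0 .
\]
Since $b_j=\sigma\sqrt j$ and $xe^{-x^2/2}=\sqrt{2\pi}\,\psi(x)$ for $x\ge0$, these two results give (ii) and (iii). \qed

\begin{thebibliography}{99}

\bibitem{AS} J. Aaronson and T. Sera, \emph{Functional limits for ``tied down'' occupation time processes of infinite ergodic transformations}, arXiv preprint (2021).

\bibitem{Aldous} D. Aldous, \emph{Probability Approximations via the Poisson Clumping Heuristic}, Springer, 1989.

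\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{Car} F. Caravenna, \emph{A local limit theorem for random walks conditioned to stay positive}, Probab. Theory Related Fields \textbf{133} (2005), 508--530.

\bibitem{DE} A. Dvoretzky and P. Erd\H os, \emph{Some problems on random walk in space}, Proc. Second Berkeley Symposium (1951), 353--367.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{GL} A. Garsia and J. Lamperti, \emph{A discrete renewal theorem with infinite mean}, Comment. Math. Helv. \textbf{37} (1962/63), 221--234.

\bibitem{GO} L. J. Guibas and A. M. Odlyzko, \emph{String overlaps, pattern matching, and nontransitive games}, J. Combin. Theory Ser. A \textbf{30} (1981), 183--208.

\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik, \emph{Independent and Stationary Sequences of Random Variables}, Wolters-Noordhoff, 1971.

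\bibitem{Kemp} J. H. B. Kemperman, \emph{The Passage Problem for a Stationary Markov Chain}, University of Chicago Press, 1961.

\bibitem{Li} S.-Y. R. Li, \emph{A martingale approach to the study of occurrence of sequence patterns in repeated experiments}, Ann. Probab. \textbf{8} (1980), 1171--1176.

\bibitem{PT} J. Pitman and W. Tang, \emph{Patterns in random walks and Brownian motion}, in: In Memoriam Marc Yor, S\'eminaire de Probabilit\'es XLVII, Lecture Notes in Math. 2137, Springer, 2015, 49--88.

\bibitem{Sk} A. V. Skorokhod, \emph{Limit theorems for stochastic processes with independent increments}, Theory Probab. Appl. \textbf{2} (1957), 138--171.

\bibitem{VW} V. A. Vatutin and V. Wachtel, \emph{Local probabilities for random walks conditioned to stay positive}, Probab. Theory Related Fields \textbf{143} (2009), 177--217.

\bibitem{Wat} G. N. Watson, \emph{The constants of Landau and Lebesgue}, Quart. J. Math. Oxford \textbf{1} (1930), 310--318.

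\end{thebibliography}
\end{document}
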